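\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
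\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The optimal interaction range for the focusing $\Phi^6_1$ measure]{The optimal interaction range in the derivation of Gibbs measures for the 1D focusing quintic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Gibbs measure of the focusing quintic nonlinear Schr\"odinger equation (NLS) on the circle from a Bose gas at temperature $\tau\to\infty$ with a three-body attraction of range $\eps\to0$, and we determine how fast $\eps$ may shrink. Below the critical mass, convergence holds if and only if $\log(1/\eps)=o(\tau^2)$. The best previous condition was $\eps\geq\tau^{-1/96}$. When $\log(1/\eps)\sim\sqrt3\pi\alpha\tau^2$ with $\alpha<1$, the coupling constant of the limit is multiplied by $(1-\alpha)^{-1}$ and the mass threshold by $(1-\alpha)^{1/2}$. At the critical mass, we prove convergence for $\eps\gg\tau^{-1/4}$, where $\eps\gtrsim(\log\tau)^{-1/2}$ was required before. The main tool is a many-particle Hardy inequality whose leading constant is the sharp Gagliardo--Nirenberg constant.
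\end{abstract}
\maketitle

\section{Introduction}

\subsection{The general setup}
Let $\T=\R/\Z$ and $\mfh=L^2(\T)$. Fix $\kappa>0$ and let $h=-\Delta+\kappa$, with eigenfunctions $e_k(x)=\e^{2\pi\mathrm{i}kx}$ and eigenvalues $\lambda_k=4\pi^2k^2+\kappa$, $k\in\Z$. We also fix a constant $\beta>0$ multiplying all Hamiltonians, because normalisations differ in the literature: $\beta=1$ in \cite{RS25}, and $\beta=\frac12$ in \cite{LNZ26,OST22}. All limits are taken as $\tau\to\infty$.

\begin{assumption}[The interaction]\label{ass_w}
The function $w\in L^\infty(\R)$ is nonnegative, supported in $[-\frac12,\frac12]$, and has integral $1$. The range $\eps=\eps_\tau\in(0,\frac14)$ tends to zero. We regard $w^\eps=\eps^{-1}w(\cdot/\eps)$ as a function on $\T$.
\end{assumption}

Any other compact support is covered by multiplying $\eps$ by a constant.

\begin{assumption}[The cut-off]\label{ass_f}
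The function $f:[0,\infty)\to[0,1]$ is continuous outside a finite set $S$, and $K:=\sup\{s\notin S:f(s)>0\}$ lies in $(0,\infty)$. The functions $f_\tau:[0,\infty)\to[0,1]$ vanish on $(K,\infty)$ and converge to $f$ locally uniformly outside $S$.
\end{assumption}

Examples are a fixed smooth cut-off, the sharp cut-off $f_\tau=f=\one_{[0,K]}$, and smooth approximations of the latter at any rate. Both assumptions are in force throughout.

\subsubsection*{The classical model}
Let $(\omega_k)_{k\in\Z}$ be independent complex Gaussians with density $\pi^{-1}\e^{-|z|^2}$. The free field is $\vph=\sum_k(\beta\lambda_k)^{-1/2}\omega_ke_k$. For a coupling constant $g>0$, the partition function and the $p$-particle correlation functions are
\begin{align*}
z_g&:=\E\Bigl[\e^{\frac{\beta g}{3}\|\vph\|_6^6}f(\|\vph\|^2)\Bigr],\\
\gamma_p^g&:=\frac1{z_g}\E\Bigl[|\vph^{\otimes p}\rangle\langle\vph^{\otimes p}|\,\e^{\frac{\beta g}{3}\|\vph\|_6^6}f(\|\vph\|^2)\Bigr]\qquad\text{if }z_g<\infty.
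\end{align*}
They describe the Gibbs measure of $\mathrm{i}\partial_tu=hu-g|u|^4u$. We put $z_\infty=\infty$. The critical mass is the mass of the ground state on $\R$,
\[
K_c:=\frac{\sqrt3\,\pi}{2}.
\]
One has $z_g<\infty$ if $gK^2<K_c^2$ and $z_g=\infty$ if $gK^2>K_c^2$; see \cite{LRS88,OST22} and Lemma \ref{lem_classical}.

\subsubsection*{The quantum model}
Let $V_\eps(x,y,z)$ be the average of $w^\eps(x-y)w^\eps(x-z)$ over all permutations of $(x,y,z)$. It is symmetric and translation invariant, it vanishes unless $x,y,z$ lie in an arc of length $\eps$, and
\begin{equation}\label{V}
0\leq V_\eps\leq C\eps^{-2},\qquad\int\dd y\,\dd z\,V_\eps(0,y,z)=1.
\end{equation}
No other property of $V_\eps$ is used. On the $n$-particle sector $L^2_{\mathrm{sym}}(\T^n)$ of the bosonic Fock space, define
\[
T:=\frac1\tau\sum_{j=1}^nh_j,\qquad U:=2\sum_{i<j<k}V_\eps(x_i,x_j,x_k),\qquad\cU:=\tau^{-3}U,\qquad H:=T-\cU.
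\]
This is the Hamiltonian of \cite{RS25}. Let $\mathcal N_\tau$ act as $n/\tau$, and set
\[
Z_\tau:=\Tr\bigl(\e^{-\beta H}f_\tau(\mathcal N_\tau)\bigr),\qquad\cZ_\tau:=\frac{Z_\tau}{\Tr\e^{-\beta T}},\qquad\Gamma_\tau:=\frac{\e^{-\beta H}f_\tau(\mathcal N_\tau)}{Z_\tau}.
\]
The correlation functions of a state $\Gamma=\bigoplus_n\Gamma^{(n)}$ are
\begin{equation}\label{gamma}
\gamma_p[\Gamma]:=\tau^{-p}\sum_{n\geq p}\frac{n!}{(n-p)!}\Tr_{p+1,\dots,n}\Gamma^{(n)},
\end{equation}
and we write $\gamma_{\tau,p}:=\gamma_p[\Gamma_\tau]$.

\subsubsection*{Notation and conventions}
We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|$ for the $L^2$ or operator norm, and $\|\cdot\|_{\mathfrak S^1}$ for the trace norm. Constants $c,C>0$ may depend on $w,K,\kappa,\beta$ and on auxiliary parameters that have been fixed, but never on $\tau$, $\eps$ or $n$. Operator inequalities are meant in the sense of forms on $H^1$, and $\tau$ is always sufficiently large.

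\subsection{Results}
The limit is governed by the parameter
\begin{equation}\label{alpha}
\alpha:=\lim_{\tau\to\infty}\frac{\log(1/\eps_\tau)}{\sqrt3\,\pi\,\tau^2}\in[0,\infty],\qquad g:=\begin{cases}(1-\alpha)^{-1}&\text{if }\alpha<1,\\ \infty&\text{if }\alpha\geq1.\end{cases}
\end{equation}

\begin{theorem}[The limit for an arbitrary interaction range]\label{thm_main}
Suppose that the limit in \eqref{alpha} exists.
\begin{itemize}
\item[(i)] If $gK^2<K_c^2$, then for all $p\geq1$
\begin{equation}\label{conv}
\lim_{\tau\to\infty}\cZ_\tau=z_g,\qquad\lim_{\tau\to\infty}\|\gamma_{\tau,p}-\gamma_p^g\|_{\mathfrak S^1}=0.
\end{equation}
\item[(ii)] If $gK^2>K_c^2$, then $\cZ_\tau\to\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}[The optimal range]\label{cor_main}
Let $K<K_c$. Then \eqref{conv} holds with $g=1$ if and only if $\log(1/\eps_\tau)=o(\tau^2)$.
\end{corollary}

At $K=K_c$ we need the classical measure to exist, in the sense that
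\begin{equation}\label{OST}
\E\Bigl[\e^{\frac\beta3\|\vph\|_6^6};\ \|\vph\|^2\leq K_c\Bigr]<\infty.
\end{equation}
For $\beta=\frac12$ and $\kappa=1$, this is the theorem of Oh, Sosoe and Tolomeo \cite[Theorem 1.4 and Remark 1.2]{OST22}. The value of $\kappa$ is immaterial, since changing it multiplies the law of $\vph$ by a density that is bounded on sets of bounded mass.

\begin{theorem}[Convergence at the critical mass]\label{thm_crit}
Let $\beta=\frac12$, or let $\beta$ be any other value for which \eqref{OST} holds. If $K=K_c$ and $\tau^{1/4}\eps_\tau\to\infty$, then \eqref{conv} holds with $g=1$.
\end{theorem}

\begin{remark}
We do not claim that the exponent $\frac14$ is optimal. The case $gK^2=K_c^2$ remains open outside the range of Theorem \ref{thm_crit}. We do not treat the sign-changing interactions or the time-dependent correlations that are also considered in \cite{RS25}.
\end{remark}

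\subsection{Previously known results}
The derivation of nonlinear Gibbs measures from quantum Gibbs states began with Lewin, Nam and Rougerie \cite{LNR15} and Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS17}, for repulsive two-body forces. Attractive two-body forces in one dimension were treated in \cite{RS23,DR24}.

Rout and Sohinger \cite[Theorem 1.10]{RS25} proved \eqref{conv} with $g=1$ for a smooth cut-off with small $K$, along an unspecified sequence $\eps_\tau\to0$. The closest result to ours is due to L\"u, Nam and Zhu \cite{LNZ26}. They use cut-offs smoothed on a scale of at least $\tau^{-1/64}$. They prove convergence for $K<K_c$ when $\eps\geq\tau^{-1/96}$, and for $K=K_c$ when $\eps\geq C(\log\tau)^{-1/2}$. In the latter range they also prove divergence for $K>K_c$. Farhat and Rout \cite{FR26} allow the sharp cut-off up to the critical mass, again along an unspecified sequence. In all these works the limiting coupling constant is the bare one.

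A short range makes the stability of an attractive gas delicate, already at zero temperature. For three-body forces in one dimension, see Nguyen and Ricaud \cite{NgR24}. For the analogous two-body problem in two dimensions, see Nam and Rougerie \cite{NR20}, and Junge and Visconti \cite{JV24}, who reach exponentially short ranges below the scale at which the coupling is renormalised. The logarithmic running of the three-body coupling is known in physics: the constant $\sqrt3\pi$ in \eqref{alpha} is the one in the droplet energies computed by Sekino and Nishida \cite{SN18}.

\subsection{Outline of proof}
We order the particles on the circle and measure the density through the lengths of blocks of $m$ consecutive gaps. This gives a discrete version $D_m$ of the integral of the cubed density, with no length scale built in. The main new estimates bound $U$ by $\frac g3D_m$, and $D_m$ by the kinetic energy with the sharp constant. They can be combined because, to leading order, they use orthogonal components of the gradient. We then enlarge the blocks to about $\tau^{7/10}$ particles. At that size the Golden--Thompson inequality reduces the upper bound on $\cZ_\tau$ to an elementary estimate for a Poisson process. A trial state gives the matching lower bound.

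Several ingredients are borrowed. Vector field proofs of many-particle Hardy inequalities appear in \cite{HHLT08}. Lemma \ref{lem_disc} is an attractive counterpart of Dyson's lemma \cite{Dys57,LY01}, and spending only high-momentum kinetic energy on it is an idea of \cite{LSS05}. Subdivision by a stopping rule is familiar from Lieb--Thirring inequalities; see \cite{LNP16}. The description of the free gas as a mixture of Poisson processes goes back to \cite{Mac75}. Passing from free energies to states by Pinsker's inequality follows \cite{LNR21}.

\subsection{Structure of the paper}
Section \ref{sec_hardy} proves the Hardy inequalities, and Section \ref{sec_H} applies them to $H$. Section \ref{sec_free} collects facts about Gaussian fields and the free gas. Sections \ref{sec_upper} and \ref{sec_lower} prove Theorem \ref{thm_main} and Corollary \ref{cor_main}. Section \ref{sec_crit} proves Theorem \ref{thm_crit}.

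\section{Hardy inequalities for ordered particles}\label{sec_hardy}

Let $X\in\T^n$ have distinct points. Lift them to an increasing sequence $(x_{(j)})_{j\in\Z}$ in $\R$ with $x_{(j+n)}=x_{(j)}+1$, and define
\[
L_{j,m}:=x_{(j+m)}-x_{(j)},\qquad D_m(X):=\sum_{j=1}^n\frac{m^2}{L_{j,m}^2},\qquad\cD_m:=\tau^{-3}D_m.
\]
If $n\leq m$, then $L_{j,m}\geq\lfloor m/n\rfloor\geq m/(2n)$, so that
\begin{equation}\label{small_n}
D_m\leq4n^3\qquad(n\leq m).
\end{equation}

Let $r_0:=\tau^{-3}$. A triple of particles is \emph{isolated} if its diameter is at most $r_0$ and is smaller than its distance to every other particle. An isolated triple consists of consecutive particles. Distinct isolated triples are disjoint, since otherwise each would have a smaller diameter than the other.

Given $y\in\mathbb C^n$, define $y^\iso$ by subtracting from $y$ its mean on each isolated triple and setting all other coordinates to zero. For each $X$ this is an orthogonal projection. Put $y^\out=y-y^\iso$ and
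\[
\cE(\psi):=\int|\nabla\psi|^2,\qquad\cE_\iso(\psi):=\int|(\nabla\psi)^\iso|^2,\qquad\cE_\out(\psi):=\int|(\nabla\psi)^\out|^2.
\]
Then $\cE=\cE_\iso+\cE_\out$.

\begin{proposition}\label{prop_hardy}
There is an absolute constant $C$ such that, for $M\geq m\geq3$, $n\geq1$ and symmetric $\psi\in H^1(\T^n)$,
\begin{align}
\Bigl(1-\frac2m\Bigr)\|D_m^{1/2}\psi\|&\leq\frac{2n}\pi\,\cE_\out(\psi)^{1/2}+C(m+\sqrt n)\,\cE(\psi)^{1/2}+2n^{3/2}\|\psi\|,\label{hardy1}\\
\Bigl(1-\frac2m\Bigr)\|D_m^{1/2}\psi\|&\leq\|D_M^{1/2}\psi\|+CM\,\cE(\psi)^{1/2}+2M^{3/2}\|\psi\|.\label{hardy2}
\end{align}
\end{proposition}

Both bounds come from one inequality on a simplex.

\begin{lemma}\label{lem_simplex}
Let $\Sigma=\{s\in[0,\infty)^N:\sum_is_i=\ell\}$ and let $\Psi\in C^1(\Sigma)$ be real. Consider the tangential derivatives $p_i:=\partial_i\Psi-\sum_k(s_k/\ell)\partial_k\Psi$. Let $B$ be a set of $m\geq3$ indices and $L=\sum_{i\in B}s_i$. Then, in $L^2(\Sigma)$,
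\[
(m-2)\Bigl\|\frac\Psi L\Bigr\|\leq\frac N\ell\|\Psi\|+2\Bigl\|\sum_{i\in B}\frac{s_i}Lp_i\Bigr\|.
\]
\end{lemma}

\begin{proof}
The vector field $F_i=s_i(\one_B(i)-L/\ell)$ is tangent to $\Sigma$ and to its faces. Its divergence on $\Sigma$ is $m-NL/\ell$. Moreover $F\cdot\nabla L=L(1-L/\ell)$ and $F\cdot\nabla\Psi=\sum_{i\in B}s_ip_i$. Integrating $\operatorname{div}(\Psi^2F/L^2)$ gives
\[
\int\Bigl(\frac{m-2}{L^2}-\frac{N-2}{L\ell}\Bigr)\Psi^2=-2\int\frac\Psi L\sum_{i\in B}\frac{s_i}Lp_i.
\]
The singularity contributes nothing, since the flux through $\{L=t\}$ is $O(t^{m-2})$. Apply the Cauchy--Schwarz inequality and divide by $\|\Psi/L\|$, which is finite because $m\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_hardy}]
By density and Minkowski's inequality, we may take $\psi$ smooth and real. By symmetry, we may restrict all integrals to configurations whose labels are in cyclic order. Write $s_i=x_{(i+1)}-x_{(i)}$ and $y_i=\partial\psi/\partial x_{(i)}$, with indices modulo $n$.

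We first prove \eqref{hardy1}. By \eqref{small_n}, assume $n>m$. As coordinates we use the gaps $s$, which range over the simplex with $N=n$ and $\ell=1$, and $\frac1n\sum_{j=1}^nx_{(j)}\in\T$. The Jacobian is constant. With the last coordinate fixed, the derivatives in Lemma \ref{lem_simplex} satisfy
\begin{equation}\label{p_system}
p_{i-1}-p_i=y_i-\frac1n\sum_ky_k,\qquad\sum_is_ip_i=0.
\end{equation}
For fixed $s$, this system defines a linear map $y\mapsto p(y)$ on $\R^n$.

By the second equation, two cyclically adjacent entries of $p$ have a nonpositive product. Relabel so that $p_np_1\leq0$. Then $(p_n-p_1)^2\geq p_n^2+p_1^2$. Hence $\sum_i(p_{i-1}-p_i)^2$ dominates the form of the discrete Dirichlet Laplacian on $n$ sites, whose lowest eigenvalue is $4\sin^2\frac\pi{2n+2}$. It follows that
\begin{equation}\label{wirtinger}
|p(y)|\leq\Bigl(\frac n\pi+1\Bigr)|y|\qquad\text{for all }y\in\R^n.
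\end{equation}
For $y^\iso$ there is a better bound. On each isolated triple $(i,i+1,i+2)$ put $v_i=-y_i^\iso$ and $v_{i+1}=y_{i+2}^\iso$, and put $v=0$ elsewhere. Then $p(y^\iso)_i=v_i-\sum_ks_kv_k$, so $|p(y^\iso)|\leq(1+\sqrt n)|y^\iso|$. Applying \eqref{wirtinger} to $y^\out$, we obtain
\[
|p(y)|\leq\frac n\pi|y^\out|+(2+\sqrt n)|y|.
\]
Let $q_j=\sum_{i=j}^{j+m-1}s_ip_i/L_{j,m}$. This is a convex combination of $p_j,\dots,p_{j+m-1}$, so \eqref{p_system} gives $|q-p|\leq m|y|$. Lemma \ref{lem_simplex} yields
\[
(m-2)\|\psi/L_{j,m}\|\leq n\|\psi\|+2\|q_j\|.
\]
Taking the $\ell^2$ norm in $j$ proves \eqref{hardy1}.

If $n\leq M$, then \eqref{hardy2} follows from \eqref{hardy1}. Otherwise, fix $j$ and freeze all particles except $x_{(j+1)},\dots,x_{(j+M-1)}$. Apply Lemma \ref{lem_simplex} with $N=M$, $\ell=L_{j,M}$, and $B$ the first $m$ gaps. Now $p_{i-1}-p_i=y_i$ for $j<i<j+M$, and a weighted mean of the $p_i$ vanishes. Thus every $p_i$ satisfies $p_i^2\leq M\sum_{j<k<j+M}y_k^2$. After integrating over the frozen variables,
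\[
(m-2)\|\psi/L_{j,m}\|\leq M\|\psi/L_{j,M}\|+2\Bigl(M\sum_{j<k<j+M}\|y_k\|^2\Bigr)^{1/2}.
\]
Taking the $\ell^2$ norm in $j$ proves \eqref{hardy2}.
\end{proof}

\section{Analysis of the many-body Hamiltonian}\label{sec_H}

In this section $\alpha<1$ and $n\leq K\tau$. We set
\[
\ell_\eps:=\frac{\log(1/\eps)}{\sqrt3\,\pi}=(\alpha+o(1))\tau^2,\qquad\nu_*:=\lfloor\tau^{7/20}\rfloor.
\]

\begin{proposition}\label{prop_U}
Let $g_1>g$ and $m\geq3$ be fixed. There is $\sigma<1$ such that
\[
\langle\psi,\cU\psi\rangle\leq\frac\sigma\tau\,\cE_\iso(\psi)+\frac{g_1}3\langle\psi,\cD_m\psi\rangle+C\tau^{-3/5}\langle\psi,(T+1)\psi\rangle.
\]
\end{proposition}

\subsection{Local estimates}
Let $B_r$ be the disc of radius $r$ about the origin of $\R^2$.

\begin{lemma}\label{lem_disc}
Let $0<\delta\leq r$ and $0\leq W\leq C_0\delta^{-2}\one_{B_\delta}$, and put $A=\int W$. For $\eta\in(0,1)$ and $\phi\in H^1(B_r)$,
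\[
\int W|\phi|^2\leq(1+\eta)\frac A{2\pi}\log\frac r\delta\int_{B_r}|\nabla\phi|^2+C(\eta,C_0)\int_{B_r}\bigl(|\nabla\phi|^2+r^{-2}|\phi|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\phi_t$ be the mean of $\phi$ on $\partial B_t$. The Cauchy--Schwarz inequality in the radial variable gives $|\phi_\delta-\phi_r|^2\leq\frac1{2\pi}\log(r/\delta)\int_{B_r}|\nabla\phi|^2$. The Poincar\'e and trace inequalities give
\[
\int W|\phi-\phi_\delta|^2\leq C\int_{B_\delta}|\nabla\phi|^2,\qquad|\phi_r|^2\leq C\int_{B_r}\bigl(|\nabla\phi|^2+r^{-2}|\phi|^2\bigr).
\]
Now write $\phi=(\phi_\delta-\phi_r)+(\phi-\phi_\delta)+\phi_r$ in $L^2(W)$.
\end{proof}

For a triple $t=\{i,j,k\}$ in an arc of length at most $\frac12$, let $c_t$ be its centre of mass and $\xi_t=(x_i-c_t,x_j-c_t,x_k-c_t)$. We identify the plane of such vectors isometrically with $\R^2$. Then $\dd x_i\,\dd x_j\,\dd x_k=\sqrt3\,\dd c_t\,\dd\xi_t$. The potential $V_\eps$ is a function of $\xi_t$ supported in $B_\eps$, and
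\begin{equation}\label{intV}
\int\dd\xi\,2V_\eps=\frac2{\sqrt3}.
\end{equation}
Note also that $|(\nabla\psi)^\iso|^2=\sum_{t\text{ isolated}}|\nabla_{\xi_t}\psi|^2$.

\begin{lemma}\label{lem_box}
Fix $\theta,\eta\in(0,1)$. Let $\nu\leq\nu_*$ particles range over an arc $I$ of length $R\leq\frac12$, the others being frozen outside $I$. Let $U_I$, $\cE_I$ and $\cE_{\iso,I}$ be the parts of $U$, $\cE$ and $\cE_\iso$ that involve only these particles. With all integrals over $I^\nu$,
\[
\int U_I|\psi|^2\leq\frac{\nu^3}{3(1-\theta)R^2}\int|\psi|^2+\frac{1+\eta}\theta\,\ell_\eps\,\cE_{\iso,I}(\psi)+C\nu_*^4\,\cE_I(\psi).
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_0+\phi$, where $\psi_0$ is the mean of $\psi$ on $I^\nu$. Then $|\psi|^2\leq|\psi_0|^2/(1-\theta)+|\phi|^2/\theta$. By \eqref{V}, the mean of $U_I$ is at most $\nu^3/(3R^2)$. Since $\phi$ and $\psi$ have the same gradient on $I^\nu$, it remains to show
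\begin{equation}\label{box_goal}
\int U_I|\phi|^2\leq(1+\eta)\ell_\eps\,\cE_{\iso,I}(\phi)+C\nu_*^4\,\cE_I(\phi).
\end{equation}

For a triple $t$ in $I$, let $O_t$ consist of the other particles in $I$ and the two endpoints of $I$. Put
\[
d_t:=\operatorname{dist}(c_t,O_t),\qquad r_t:=\min(d_t/4,\,r_0/2),\qquad\varrho_t:=\max(r_t,\eps).
\]
These numbers do not depend on $\xi_t$. If $|\xi_t|<r_t$, then the triple lies in $I$, has diameter less than $2r_t$, and is at distance at least $3r_t$ from all other particles. It is therefore isolated.

Where $r_t\geq\eps$, we apply Lemma \ref{lem_disc} in $\xi_t\in B_{r_t}$, using \eqref{intV} and $r_t\leq1$. Elsewhere we use $V_\eps\leq C\eps^{-2}\one_{B_\eps}$. Summing over triples gives
\begin{equation}\label{box_1}
\int U_I|\phi|^2\leq\bigl((1+\eta)\ell_\eps+C\bigr)\cE_{\iso,I}(\phi)+C\sum_t\int\frac{\one(|\xi_t|\leq\varrho_t)}{\varrho_t^2}|\phi|^2.
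\end{equation}
Let $\varrho=\max(r_0/2,\eps)$. If $d_t\geq4\varrho$, then $\varrho_t=\varrho$. Otherwise $d_t\leq4\varrho_t$. Therefore
\begin{equation}\label{box_2}
\frac{\one(|\xi_t|\leq\varrho_t)}{\varrho_t^2}\leq\frac{\one(|\xi_t|\leq\varrho)}{\varrho^2}+\sum_{x\in O_t}\frac{36}{\diam\{x_i,x_j,x_k,x\}^2}.
\end{equation}
Each term on the right involves three or four variables. In those variables, rescale $I$ to unit length and extend $\phi$ to an $H^1$ function on the whole space. A term in the sum is an inverse square singularity of codimension three. By Hardy's inequality in $\R^3$, it contributes at most $C(\cE_I(\phi)+R^{-2}\|\phi\|^2)$. The first term obeys the same bound with an extra factor $1+\log_+(R/\varrho)\leq C\log\tau$, by Lemma \ref{lem_disc} if $\varrho<R$ and trivially otherwise.

Finally, $R^{-2}\|\phi\|^2\leq\pi^{-2}\cE_I(\phi)$ by the Poincar\'e inequality on $I^\nu$. The sum in \eqref{box_1} is thus at most $C(\nu^4+\nu^3\log\tau)\cE_I(\phi)$. This proves \eqref{box_goal}.
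\end{proof}

\subsection{Proof of Proposition \ref{prop_U}}
Choose $\theta\in(\alpha,1)$ with $(1-\theta)^{-1}<g_1$, and let $\eta>0$ be small.

\medskip\noindent\textbf{Step 1. Choice of a scale.}
Fix $x_0\in\T$ and consider the dyadic partitions of $\T$ with origin $x_0$. Let $R=R(X)\leq\frac12$ be the largest dyadic length for which every dyadic arc $I$ of that length contains $\nu_I\leq\nu_*$ particles. The occupation numbers at one level determine those at all coarser levels. Hence, up to a null set, $\T^n$ is a disjoint union of cubes $I_1\times\dots\times I_n$ of dyadic arcs, on each of which $R(X)$ equals the side length.

An arc $I$ with $\nu>m$ particles contains $\nu-m$ blocks of $m$ gaps, whose lengths add up to at most $m|I|$. By convexity, these blocks contribute at least $(\nu-m)^3/|I|^2$ to $D_m$. Since $\nu^3\leq(1+\eta)(\nu-m)_+^3+C\nu$, we get
\[
\sum_I\nu_I^3R^{-2}\leq(1+\eta)D_m+CnR^{-2}.
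\]
If $R<\frac12$, some arc of length $2R$ contains more than $\nu_*$ particles. The same convexity bound then gives $R^{-2}\leq C\nu_*^{-3}D_m$. As $n\nu_*^{-3}\leq C\tau^{-1/20}$, we conclude in all cases that
\begin{equation}\label{hist}
\sum_I\nu_I^3R^{-2}\leq(1+2\eta)D_m+C\tau.
\end{equation}

\noindent\textbf{Step 2. The estimate on one cube.}
If $R\leq\eps/\eta$, put $U^{x_0}=U$. If $R>\eps/\eta$, put $U^{x_0}=\sum_IU_I$, which discards the triples that do not lie in a single dyadic arc. We claim that, with all integrals restricted to one cube,
\begin{equation}\label{cube}
\int U^{x_0}|\psi|^2\leq\frac{\sum_I\nu_I^3}{3(1-\theta)R^2}\int|\psi|^2+\frac{1+\eta}\theta\,\ell_\eps\,\cE_\iso(\psi)+C\nu_*^4\,\cE(\psi).
\end{equation}
For $R>\eps/\eta$ this is Lemma \ref{lem_box}, summed over $I$.

Let $R\leq\eps/\eta$. For each triple $t$, split $\psi$ into its mean over the three variables of $t$ and a remainder. If $\overline V_t$ is the mean of $V_\eps$ in these variables, the Poincar\'e inequality gives
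\[
\int V_\eps(x_i,x_j,x_k)|\psi|^2\leq\frac{\overline V_t}{1-\theta}\int|\psi|^2+\frac{CR^2}{\eps^2}\sum_{l\in t}\int|\partial_l\psi|^2.
\]
We need this only for triples whose arcs are within distance $\eps$ of each other. A given particle belongs to at most $C(\nu_*\eps/R)^2$ of them, so the gradient terms add up to at most $C\nu_*^2\cE(\psi)$. With $\rho=\sum_I\nu_IR^{-1}\one_I$, H\"older's inequality and \eqref{V} give
\[
2\sum_t\overline V_t\leq\frac13\int V_\eps\,\rho^{\otimes3}\leq\frac13\int\rho^3=\frac1{3R^2}\sum_I\nu_I^3.
\]
This proves \eqref{cube}.

\medskip\noindent\textbf{Step 3. Averaging over the origin.}
Fix $X$ and a triple lying in an arc of length $\eps$. If the triple is discarded, this arc contains a point of the finest dyadic grid whose mesh exceeds $\eps/\eta$. That happens for a set of $x_0$ of measure at most $\eta$. Hence $(1-\eta)U\leq\int\dd x_0\,U^{x_0}$.

Insert \eqref{hist} into \eqref{cube}, sum over the cubes, integrate over $x_0$, and divide by $(1-\eta)\tau^3$. Since $\ell_\eps/\tau^2\to\alpha<\theta$ and $\nu_*^4/\tau^2\leq\tau^{-3/5}$, the proposition follows for small $\eta$.\qed

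\subsection{Two lower bounds on $H$}

\begin{proposition}[Stability]\label{prop_stab}
If $gK^2<K_c^2$, then $H\geq cT-C$ on all sectors with $n\leq K\tau$.
\end{proposition}

\begin{proof}
Choose $g_1>g$, $m$ large and $\eta$ small such that
\[
\sigma_1:=(1+\eta)(1-2/m)^{-2}g_1K^2/K_c^2<1.
\]
Since $K_c^2=3\pi^2/4$, squaring \eqref{hardy1} gives
\[
\frac{g_1}3\langle\psi,\cD_m\psi\rangle\leq\frac{\sigma_1}\tau\cE_\out(\psi)+\frac C{\tau^2}\cE(\psi)+C\|\psi\|^2.
\]
By Proposition \ref{prop_U} and $\cE=\cE_\iso+\cE_\out$, we get $\cU\leq(\max(\sigma,\sigma_1)+o(1))T+C$.
\end{proof}

This bound gives up a fixed fraction of $T$, which costs a factor $\e^{C\sqrt\tau}$ in the partition function. The next bound avoids that loss. From now on, $M:=\lfloor\tau^{7/10}\rfloor$.

\begin{proposition}\label{prop_eff}
Let $g_2>g$. There is $\sigma<1$ such that, for $n\leq K\tau$,
\[
H\geq T'-\frac{g_2}3\cD_{2M},\qquad T':=T-\sigma T\one(T>\tau)-C\tau^{-3/5}(T+1).
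\]
\end{proposition}

\begin{proof}
Use Proposition \ref{prop_U} with $g_1\in(g,g_2)$ and $m$ large. Since $M^2/\tau^2\leq\tau^{-3/5}$, squaring \eqref{hardy2} gives $g_1\cD_m\leq g_2\cD_{2M}+C\tau^{-3/5}(T+1)$.

It remains to estimate $\cE_\iso$. Let $\Pi=\one(T\leq\tau)$. In each variable, $\nabla\Pi\psi$ is a trigonometric polynomial of degree at most $\tau$. Such a polynomial has at most a fraction $C\tau r_0$ of its squared $L^2$ norm on an arc of length $2r_0$. Using this in two variables of each triple, we find
\[
\cE_\iso(\Pi\psi)\leq Cn^3(\tau r_0)^2\cE(\Pi\psi)\leq C\tau^{-1}\cE(\psi).
\]
Thus $\cE_\iso(\psi)\leq(1+\eta)\cE((1-\Pi)\psi)+C\tau^{-1}\cE(\psi)$ for any fixed $\eta>0$. The claim follows with a slightly larger $\sigma<1$.
\end{proof}

\section{Gaussian fields and the free gas}\label{sec_free}

The next lemma is essentially contained in \cite{Bou94,LRS88,OST22}. We recall the argument because we need uniformity in the covariance. We use that the sharp constant in $\|v\|_6^6\leq C\|v\|^4\|v'\|^2$ on $\R$ is $4/\pi^2=3/K_c^2$, and that on $\T$, for every $\eta>0$,
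\begin{equation}\label{GN}
\|v\|_6^6\leq(3K_c^{-2}+\eta)\|v\|^4\|v'\|^2+C(\eta)\|v\|^6;
\end{equation}
see \cite{LRS88,OST22}.

\begin{lemma}\label{lem_classical}
Let $g'>0$.
\begin{itemize}
\item[(i)] If $g'K'^2<K_c^2$, there is $b_0<\beta$ such that $\E[\e^{\beta g'\|u\|_6^6/3};\|u\|^2\leq K']$ is bounded uniformly over all fields $u=\sum_ka_k\omega_ke_k$ with $|a_k|^2\leq(b_0\lambda_k)^{-1}$.
\item[(ii)] If $g'K^2>K_c^2$, then $z_{g'}=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We bound $\Prob(\|u\|_6>\lambda,\ \|u\|^2\leq K')$ for large $\lambda$. Let $P$ project onto $|k|\leq k_0=A\lambda^3$. We have $\E\|P^\perp u\|_6\leq C$ and, by Sobolev embedding, $\|P^\perp v\|_6\leq Ck_0^{-2/3}\|v\|_{H^1}$. Gaussian concentration gives
\[
\Prob(\|P^\perp u\|_6>\eta\lambda)\leq\exp(-c\eta^2A^{4/3}\lambda^6),
\]
with $c$ independent of $\eta$ and $A$. If instead $\|Pu\|_6\geq(1-\eta)\lambda$, then \eqref{GN} implies
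\[
\sum_{|k|\leq k_0}|\omega_k|^2\geq b_0\|(Pu)'\|^2\geq x:=b_0\frac{(1-\eta)^6\lambda^6-C}{(3K_c^{-2}+\eta)K'^2}.
\]
This has probability at most $\eta^{-2k_0-1}\e^{-(1-\eta)x}$. Choose $b_0$ close to $\beta$, then $\eta$ small, then $A$ large. The total is at most $C\e^{-\beta g''\lambda^6/3}$ for some $g''>g'$, which proves (i).

(ii) There is an open interval on which $f\geq c$ and $g's^2>K_c^2$. Choose $q\in C_c^\infty(\R)$ with $\|q\|^2$ in this interval and $\frac{g'}3\|q\|_6^6>\|q'\|^2$. Put $q_\ell=\ell^{-1/2}q(\cdot/\ell)$. By the Cameron--Martin formula and symmetry,
\[
\Prob(\|\vph-q_\ell\|_6\leq\eta)\geq\e^{-\beta\langle q_\ell,hq_\ell\rangle}\Prob(\|\vph\|_6\leq\eta).
\]
For small fixed $\eta$, we have $f(\|\vph\|^2)\geq c$ on this event. Hence $z_{g'}\geq c\,\e^{c/\ell^2}$ for all small $\ell$.
\end{proof}

We turn to the free gas. For $b>0$, let
\begin{equation}\label{u}
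u:=\sum_kG_k^{1/2}\omega_ke_k,\qquad G_k:=\frac1{\tau(\e^{b\lambda_k/\tau}-1)}\leq\frac1{b\lambda_k},\qquad\hat u:=\frac u{\|u\|}.
\end{equation}
Given $u$, let $X$ be a Poisson process on $\T$ with intensity $\tau|u|^2$, and let $n$ be its number of points. The thermal state of each mode is a Gaussian mixture of coherent states. Taking the product over the modes and averaging over the global phase gives the standard identity
\begin{equation}\label{Prep}
\frac{\e^{-bT}}{\Tr\e^{-bT}}=\E\,|\hat u^{\otimes n}\rangle\langle\hat u^{\otimes n}|.
\end{equation}
In particular, the particle positions in this state have the law of $X$. The same identity holds on the Fock space over the modes $|k|\leq\tau$, with the sum in \eqref{u} truncated accordingly.

From $\Tr\e^{-bT}=\prod_k(1-\e^{-b\lambda_k/\tau})^{-1}$ we get, locally uniformly in $b>0$,
\begin{equation}\label{free}
0\leq\log\Tr\e^{-bT}\leq C\sqrt\tau,\qquad|\partial_b\log\Tr\e^{-bT}|\leq C\sqrt\tau.
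\end{equation}
Define $\cV(v):=\frac13\int V_\eps\,(|v|^2)^{\otimes3}$. Then
\begin{equation}\label{hartree}
0\leq\cV(v)\leq\min\Bigl(\frac{\|v\|_6^6}3,\frac{C\|v\|^6}{\eps^2}\Bigr),\qquad\langle\hat u^{\otimes n},\cU\hat u^{\otimes n}\rangle=\frac{n(n-1)(n-2)}{\tau^3}\cV(\hat u).
\end{equation}
If $b=b_\tau\to\beta$, then, with or without the truncation, we have in probability
\begin{equation}\label{inprob}
\|u-\vph\|_6\to0,\quad\frac n\tau\to\|\vph\|^2,\quad f_\tau\Bigl(\frac n\tau\Bigr)\to f(\|\vph\|^2),\quad\cV(u)\to\frac13\|\vph\|_6^6.
\end{equation}
Indeed, $u-\vph$ is a stationary Gaussian field whose variance tends to zero. Given $u$, the variable $n/\tau$ has mean $\|u\|^2$ and variance $\|u\|^2/\tau$. The law of $\|\vph\|^2$ has no atoms, and $V_\eps$ is an approximate identity.

\section{The upper bound on the partition function}\label{sec_upper}

\begin{proposition}\label{prop_upper}
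If $gK^2<K_c^2$, then $\limsup\cZ_\tau\leq z_g$.
\end{proposition}

\begin{proof}
Fix $g<g_2<g_3$ with $g_3K^2<K_c^2$. Let $E=\tau^{3/5}$, so that $\sqrt\tau\ll E\ll M$.

\medskip\noindent\textbf{Step 1. Localisation.}
We work in a sector with $n\leq K\tau$. Define
\[
\bar L_j:=\frac1M\sum_{i=0}^{M-1}L_{j+i,M},\qquad Y:=\tau^{-3}\sum_{j=1}^n\frac{M^2}{\bar L_j^2}.
\]
By $\bar L_j\leq L_{j,2M}$, convexity, and \eqref{hardy1},
\begin{equation}\label{Y}
\tfrac14\cD_{2M}\leq Y\leq\cD_M\leq C(T+1).
\end{equation}
The function $Y$ is symmetric, and locally Lipschitz where it is finite. If $n<M$, then $Y<E$ by \eqref{small_n}. If $n\geq M$, then $\bar L_j$ is the difference of two averages of $M$ distinct coordinates, so $|\nabla\bar L_j|\leq2M^{-1/2}$. Since $\bar L_j^{-2}\leq\tau^3Y/M^2$,
\[
\tau^{-1}|\nabla Y|^2\leq\frac{4Y^2}\tau\max_j\frac{|\nabla\bar L_j|^2}{\bar L_j^2}\leq\frac{16\tau^2}{M^3}Y^3\leq C\tau^{-1/10}Y^3.
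\]
Let $\chi_1,\chi_2$ be fixed smooth functions of $Y/E$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $Y\leq E$ and $\chi_1=0$ for $Y\geq2E$. The error in the IMS localisation formula is
\[
\tau^{-1}\bigl(|\nabla\chi_1|^2+|\nabla\chi_2|^2\bigr)\leq C\tau^{-1/10}\min(\cD_M,2E).
\]
For $\chi_1\psi$ we use Proposition \ref{prop_eff}. For $\chi_2\psi$ we use Proposition \ref{prop_stab} and \eqref{Y}. This gives
\[
\langle\psi,H\psi\rangle\geq\langle\chi_1\psi,(T'-B)\chi_1\psi\rangle+c\langle\chi_2\psi,(T+E)\chi_2\psi\rangle,
\]
where
\[
B:=\frac{g_2}3\min(\cD_{2M},8E)+C\tau^{-1/10}\min(\cD_M,2E)\leq CE.
\]
The map $\psi\mapsto(\chi_1\psi,\chi_2\psi)$ is an isometry. By the min-max principle, in each sector,
\[
\Tr\e^{-\beta H}\leq\Tr\e^{-\beta(T'-B)}+\Tr\e^{-c\beta(T+E)}.
\]
By \eqref{free}, the last terms add up to at most $\e^{-cE+C\sqrt\tau}=o(1)$.

\medskip\noindent\textbf{Step 2. Reduction to the Poisson process.}
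Let $b=\beta(1-C\tau^{-3/5})$, with $C$ as in the definition of $T'$. Then
\[
\e^{-\beta T'}\leq(1+o(1))\bigl(\e^{-bT}+\e^{-c\tau}\e^{-cT}\bigr).
\]
By \eqref{free}, $\Tr\e^{-bT}/\Tr\e^{-\beta T}\to1$. The Golden--Thompson inequality, the bound $B\leq CE$, and \eqref{Prep} therefore give
\begin{equation}\label{GT}
\cZ_\tau\leq(1+o(1))\,\E\bigl[\e^{\beta B(X)}f_\tau(n/\tau)\bigr]+o(1).
\end{equation}

\noindent\textbf{Step 3. Comparison with the field.}
Take $\eta>0$ with $(1-\eta)^{-3}g_2<g_3$ and $g_3(K+\eta)^2<K_c^2$. The event that $\|u\|^2>K+\eta$ and $n\leq K\tau$ has probability at most $\e^{-c\tau}$. It contributes $o(1)$ to \eqref{GT}.

Fix $u$ with $\|u\|^2\leq K+\eta$, and let $m\in\{M,2M\}$. Call $\int_I|u|^2$ the mass of an arc $I$. There is a family of at most $C\tau$ arcs of mass at most $(1-\eta/2)m/\tau$ such that every arc of mass less than $(1-\eta)m/\tau$ lies in one of them. By the Poisson tail bound, outside an event of probability $C\tau\e^{-cM}$, none of them contains $m$ points. This exceptional event contributes $o(1)$, because $E\ll M$.

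Outside it, and if $n>m$, H\"older's inequality gives for every $j$
\[
\Bigl(\frac{(1-\eta)m}\tau\Bigr)^3\leq\Bigl(\int_{x_{(j)}}^{x_{(j+m)}}|u|^2\Bigr)^3\leq L_{j,m}^2\int_{x_{(j)}}^{x_{(j+m)}}|u|^6.
\]
Almost every point of $\T$ lies in $m$ blocks. Summing over $j$ gives $\cD_m\leq(1-\eta)^{-3}\|u\|_6^6$. If $n\leq m$, then $\cD_m=o(1)$ by \eqref{small_n}. Hence
\[
\cZ_\tau\leq(1+o(1))\,\E\Bigl[\e^{\frac{\beta g_3}3\|u\|_6^6}f_\tau(n/\tau);\ \|u\|^2\leq K+\eta\Bigr]+o(1).
\]
By Lemma \ref{lem_classical} (i), the integrand is bounded in $L^q$ for some $q>1$. By \eqref{inprob}, we get $\limsup\cZ_\tau\leq z_{g_3}$. Let $g_3\downarrow g$ and use dominated convergence.
\end{proof}

\section{The lower bound. Proof of Theorem \ref{thm_main}}\label{sec_lower}

In this section $\alpha\in[0,\infty]$ and $K$ are arbitrary. Let $\mathcal X$ be the finite-dimensional subspace of Fock space with $n\leq K\tau$ particles, all in modes $|k|\leq\tau$.

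\begin{lemma}\label{lem_J}
Let $0<g_1<g$. There is an isometry $\widetilde J$ from $\mathcal X$ into Fock space which preserves the particle number and satisfies $\|\widetilde J-\one\|\to0$ and
\[
\widetilde J^*H\widetilde J\leq T-g_1\cU+o(1)\qquad\text{as forms on }\mathcal X.
\]
\end{lemma}

\begin{proof}
If $\alpha=0$, take $\widetilde J=\one$. Let $\alpha>0$. Since $\sup_{a\geq0}\bigl((1+a)^2-a^2/\alpha\bigr)=g$, we can fix $a\geq0$ with $(1+a)^2-a^2/\alpha>g_1$. Let $r=\tau^{-A}$, with $A$ a large constant; note that $\eps\ll r$. Define
\[
\zeta(\xi):=a\min\Bigl(1,\frac{\log_+(r/|\xi|)}{\log(r/\eps)}\Bigr),\qquad J:=1+\sum_t\zeta_t,
\]
where $\zeta_t=\zeta(\xi_t)$ for triples of diameter at most $2r$, and $\zeta_t=0$ otherwise. We call a quantity negligible if it is $O(\tau^Cr)$ with an exponent $C$ independent of $A$.

Let $\phi\in\mathcal X$ be a normalised $n$-particle function. Because of the frequency restriction, the marginals of $|\phi|^2$ and $|\nabla\phi|^2$ in at most five variables, and their derivatives, are $O(\tau^C)$. Also $J\leq\tau^C$, $\zeta\leq a\one_{B_r}$ and $|\nabla\zeta|\leq C|\xi|^{-1}\one_{B_r}$. It follows that
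\[
\|(J-1)\phi\|,\qquad\|(J-1)\nabla\phi\|,\qquad\langle J\nabla\phi,\phi\nabla J\rangle
\]
are negligible.

So are the terms $\int\nabla\zeta_t\cdot\nabla\zeta_{t'}|\phi|^2$ with $t\neq t'$. They vanish for disjoint triples. If the triples share one particle, the integral of $|\nabla\zeta_t||\nabla\zeta_{t'}|$ is $O(r^2)$. If they share two, it is at most $C\int_0^{2r}\dd x\,\log^2(Cr/x)=O(r)$.

Let $\rho(\xi)$ be the density of $\xi_t$ under $|\phi|^2$. Up to negligible errors, and by \eqref{intV},
\[
\int|\nabla\zeta_t|^2|\phi|^2=\frac{2\pi a^2}{\log(r/\eps)}\,\rho(0),\qquad\int2V_\eps(\xi_t)|\phi|^2=\frac2{\sqrt3}\,\rho(0).
\]
The ratio of the two coefficients is $(a^2/\alpha+o(1))\tau^{-2}$. Moreover $J\geq1+a$ wherever $U\neq0$. Therefore
\[
\langle J\phi,HJ\phi\rangle\leq\langle\phi,T\phi\rangle-\Bigl((1+a)^2-\frac{a^2}\alpha-o(1)\Bigr)\langle\phi,\cU\phi\rangle+O(\tau^Cr).
\]
Regard $J$ as an operator from $\mathcal X$ into Fock space and put $\widetilde J=J(J^*J)^{-1/2}$. The norm of $J^*J-\one$ is negligible, and the form $T-g_1\cU$ is $O(\tau^C)$ on $\mathcal X$. The lemma follows for large $A$.
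\end{proof}

\begin{proposition}\label{prop_lower}
We have $\liminf\cZ_\tau\geq z_g$. If $\limsup\cZ_\tau\leq z_g<\infty$, then \eqref{conv} holds.
\end{proposition}

\begin{proof}
Let $\Gamma_0=\e^{-\beta T}/Z_0$ be the free state on the Fock space over the modes $|k|\leq\tau$. By the product formula, $Z_0/\Tr\e^{-\beta T}\to1$. Let $(u,n)$ be the variables in its representation \eqref{Prep}. Fix $g_1\in(0,g)$ and $\Lambda>0$, and put
\[
\Theta(v):=\min\Bigl(\frac{\beta g_1}3\|v\|_6^6,\Lambda\Bigr),\qquad F:=\e^{\Theta(u)}f_\tau(n/\tau),\qquad\widetilde\E[\,\cdot\,]:=\frac{\E[F\,\cdot\,]}{\E F}.
\]
By \eqref{inprob}, $\E F\to z':=\E[\e^{\Theta(\vph)}f(\|\vph\|^2)]>0$. Define the states
\[
\widetilde\Gamma:=\widetilde\E\,|\hat u^{\otimes n}\rangle\langle\hat u^{\otimes n}|,\qquad\Gamma':=\widetilde J\,\widetilde\Gamma\,\widetilde J^*.
\]
The first is supported on $\mathcal X$. The two have the same entropy and the same distribution of the particle number.

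Let $\mathcal H(\Gamma_1|\Gamma_2)=\Tr\Gamma_1(\log\Gamma_1-\log\Gamma_2)$. The states $\widetilde\Gamma$ and $\Gamma_0$ are mixtures of the same pure states. By monotonicity of the relative entropy,
\[
\mathcal H(\widetilde\Gamma|\Gamma_0)\leq\widetilde\E\,\Theta(u)+\widetilde\E\log f_\tau(n/\tau)-\log\E F.
\]
On the other hand,
\[
\mathcal H(\Gamma'|\Gamma_\tau)=\mathcal H(\widetilde\Gamma|\Gamma_0)+\beta\bigl(\Tr H\Gamma'-\Tr T\widetilde\Gamma\bigr)-\widetilde\E\log f_\tau(n/\tau)+\log\frac{Z_\tau}{Z_0}.
\]
Using Lemma \ref{lem_J} and \eqref{hartree}, we obtain
\[
\mathcal H(\Gamma'|\Gamma_\tau)\leq\log\frac{\cZ_\tau}{z'}+\widetilde\E\Bigl[\Theta(u)-\beta g_1\frac{n(n-1)(n-2)}{\tau^3}\cV(\hat u)\Bigr]+o(1).
\]
The positive part of the bracket is at most $\Lambda$ and tends to zero in probability, by \eqref{inprob}. Pinsker's inequality now gives
\begin{equation}\label{pinsker}
\tfrac12\|\Gamma'-\Gamma_\tau\|_{\mathfrak S^1}^2\leq\log(\cZ_\tau/z')+o(1).
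\end{equation}
Thus $\liminf\cZ_\tau\geq z'$. As $g_1\uparrow g$ and $\Lambda\uparrow\infty$, we have $z'\uparrow z_g$. This proves the first claim.

On states with $n\leq K\tau$, the map \eqref{gamma} is $K^p$-Lipschitz in trace norm. Also $\|\Gamma'-\widetilde\Gamma\|_{\mathfrak S^1}\to0$. By \eqref{inprob} and bounded convergence, $\gamma_p[\widetilde\Gamma]$ converges in trace norm to
\[
\gamma_p':=\frac1{z'}\E\bigl[|\vph^{\otimes p}\rangle\langle\vph^{\otimes p}|\,\e^{\Theta(\vph)}f(\|\vph\|^2)\bigr].
\]
Under the second hypothesis, \eqref{pinsker} therefore yields
\[
\limsup\|\gamma_{\tau,p}-\gamma_p^g\|_{\mathfrak S^1}\leq K^p\sqrt{2\log(z_g/z')}+\|\gamma_p'-\gamma_p^g\|_{\mathfrak S^1}.
\]
The right side tends to zero as $g_1\uparrow g$ and $\Lambda\uparrow\infty$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (i) follows from Lemma \ref{lem_classical} (i) and Propositions \ref{prop_upper} and \ref{prop_lower}. Part (ii) follows from Proposition \ref{prop_lower} and Lemma \ref{lem_classical} (ii).
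\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Sufficiency is Theorem \ref{thm_main} (i) with $\alpha=0$. If the condition fails, then \eqref{alpha} holds along a subsequence with $\alpha\in(0,\infty]$. Along that subsequence, Proposition \ref{prop_lower} gives $\liminf\cZ_\tau\geq z_g>z_1$.
\end{proof}

\section{The critical mass. Proof of Theorem \ref{thm_crit}}\label{sec_crit}

Here $K=K_c$ and $\tau\eps^4\to\infty$, so $g=1$. Let $(u,X,n)$ be as in Section \ref{sec_free}, with $b=\beta$ and no truncation. Define
\[
\vartheta(\Lambda):=\E\Bigl[\e^{\frac\beta3\|\vph\|_6^6};\ \tfrac13\|\vph\|_6^6>\Lambda,\ \|\vph\|^2\leq K_c\Bigr],\qquad\Lambda\in\R.
\]
By \eqref{OST}, this nonincreasing function is bounded and tends to zero as $\Lambda\to\infty$. The condition $n\leq K_c\tau$ allows $\|u\|^2$ to exceed $K_c$ slightly. The following lemma controls such fields.

\begin{lemma}\label{lem_shell}
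There is $\delta_0\in(0,1)$ such that, for $\tau^{-1/2}\leq\delta\leq\delta_0$ and $\Lambda\in\R$,
\[
\E\bigl[\e^{\beta\cV(u)};\ \cV(u)>\Lambda,\ \|u\|^2\leq K_c+\delta\bigr]\leq C\e^{C\delta/\eps^2}\bigl(\vartheta(\Lambda-C\delta/\eps^2)+\e^{-1/\eps^2}\bigr),
\]
with $C$ independent of $\delta$ and $\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{V}, the polynomial $\cV$ and its first two derivatives are $O(\eps^{-2})$ on bounded subsets of $\mfh$.

\medskip\noindent\textbf{Step 1. Passing to the free field.}
Let $v$ be an independent Gaussian field whose modes have variances
\[
(\beta\lambda_k)^{-1}-G_k\in\bigl[0,\min((\beta\lambda_k)^{-1},(2\tau)^{-1})\bigr].
\]
Then $u+v$ has the law of $\vph$, and $\E\|v\|^2\leq C\tau^{-1/2}$. Given $u$ with $\|u\|^2\leq K_c+1$, Chebyshev's inequality shows that, with probability at least $\frac12$,
\[
\|v\|^2+|\langle u,v\rangle|+\eps^2|\cV'(u)v|\leq C\tau^{-1/2}.
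\]
On this event, $\|u+v\|^2\leq\|u\|^2+C\delta$ and $\cV(u+v)\geq\cV(u)-C\delta/\eps^2$. The left side of the lemma is thus at most
\begin{equation}\label{shell1}
2\e^{C\delta/\eps^2}\,\E\bigl[\e^{\beta\cV(\vph)};\ \cV(\vph)>\Lambda-C\delta/\eps^2,\ \|\vph\|^2\leq K_c+C_1\delta\bigr].
\end{equation}

\noindent\textbf{Step 2. Removing the excess mass.}
Let $P$ project onto $|k|\leq k_0=\lceil A/\eps\rceil$. Since $\E\exp(\frac12\beta\lambda_{k_0}\|P^\perp\vph\|^2)\leq\e^{Ck_0}$,
\[
\Prob(\|P^\perp\vph\|^2>K_c/2)\leq\e^{-ck_0^2}.
\]
In \eqref{shell1} we have $\cV(\vph)\leq C\eps^{-2}$. For large fixed $A$, this event therefore contributes at most $\e^{-1/\eps^2}$ to the expectation.

On its complement, consider $\tilde\vph=(1-C_2\delta)P\vph+P^\perp\vph$. Choose $C_2$ large in terms of $C_1$, and then $\delta_0\leq1/(2C_2)$. If $\|\vph\|^2\leq K_c+C_1\delta$, then
\[
\|\tilde\vph\|^2\leq(1-C_2\delta)^2\Bigl(\frac{K_c}2+C_1\delta\Bigr)+\frac{K_c}2\leq K_c,\qquad\cV(\tilde\vph)\geq\cV(\vph)-\frac{C\delta}{\eps^2}.
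\]
The law of $\tilde\vph$ has density at most $(1-C_2\delta)^{-2(2k_0+1)}\leq\e^{C\delta/\eps}$ with respect to that of $\vph$. Since $\cV\leq\frac13\|\cdot\|_6^6$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
By Proposition \ref{prop_lower}, it suffices to prove $\limsup\cZ_\tau\leq z_1$. The Golden--Thompson inequality and \eqref{Prep} give
\begin{equation}\label{GT2}
\cZ_\tau\leq\E\bigl[\e^{\beta\cU(X)}f_\tau(n/\tau)\bigr].
\end{equation}
For $n\leq K_c\tau$ we have $\cU\leq C\eps^{-2}\leq C\sqrt\tau$. The Poisson lower tail bound reads
\begin{equation}\label{poisson}
\Prob(n\leq K_c\tau\mid u)\leq\exp\Bigl(-\frac{\tau(\|u\|^2-K_c)_+^2}{2\|u\|^2}\Bigr).
\end{equation}
So we may restrict \eqref{GT2} to $\|u\|^2\leq K_c+\delta_0/2$, with an error $o(1)$.

Given such a $u$ and $n\leq K_c\tau$, the points of $X$ are independent. Moving one of them changes $\cU$ by at most $C/(\tau\eps^2)$. By the bounded differences inequality, $\cU-\E[\cU\mid u,n]$ is sub-Gaussian with variance parameter $C/(\tau\eps^4)=o(1)$. By \eqref{hartree},
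\[
\bigl|\E[\cU\mid u,n]-\cV(u)\bigr|\leq C\eps^{-2}\bigl(\bigl|n/\tau-\|u\|^2\bigr|+\tau^{-1}\bigr).
\]
Given $u$, the variable $\sqrt\tau\,(n/\tau-\|u\|^2)$ has uniformly bounded exponential moments. It follows that $(\cU-\cV(u))\one(n\leq K_c\tau)\to0$ in probability, and that
\begin{equation}\label{L2}
\E\bigl[\e^{2\beta(\cU-\cV(u))};\ n\leq K_c\tau\mid u\bigr]\leq C.
\end{equation}

Fix $\Lambda$. On the event $\cV(u)\leq\Lambda$, the integrand of \eqref{GT2} is bounded in $L^2$, by \eqref{L2}. By \eqref{inprob}, this event contributes at most $z_1+o(1)$.

By the Cauchy--Schwarz inequality, \eqref{poisson} and \eqref{L2}, the event $\cV(u)>\Lambda$ contributes at most
\[
C\,\E\bigl[\e^{\beta\cV(u)-c\tau(\|u\|^2-K_c)_+^2};\ \cV(u)>\Lambda,\ \|u\|^2\leq K_c+\delta_0/2\bigr].
\]
Decompose according to $k-1\leq\sqrt\tau\,(\|u\|^2-K_c)_+<k$, and apply Lemma \ref{lem_shell} with $\delta=k\tau^{-1/2}$. Since $\delta/\eps^2\leq k$, the last display is at most
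\[
C\sum_{k\geq1}\e^{-c(k-1)^2+Ck}\bigl(\vartheta(\Lambda-Ck)+\e^{-1/\eps^2}\bigr),
\]
with constants independent of $\Lambda$. By dominated convergence, this tends to zero when we let $\tau\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\end{document}
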